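\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathrel{\mathcal{R}}}
\newcommand{\Ps}[1]{\mathbb{P}(#1)}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\gt}{\mathrm{gt}}
\newcommand{\Stat}{\mathrm{Stat}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Club}{\mathrm{Club}}
\newcommand{\PI}{\mathrm{I}}
\newcommand{\PII}{\mathrm{II}}
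\newcommand{\CS}{\mathsf{CS}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Alg}{\mathfrak{A}}

\title{The Church Problem for Ordinals below $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Church's problem, determinacy, decidability, composition method,
stationary sets}

\begin{document}

\begin{abstract}
Rabinovich proved that games of countable length with monadic second-order
winning conditions are determined and that their winner is computable.
At length $\om_1$ determinacy can fail, and Shelah conjectured that it can
consistently hold for all such games. We prove this conjecture. If $V=L$,
then both determinacy and decidability hold for every ordinal below $\om_2$.
We also give an algorithm which decides, for a game of length below $\om_2$,
whether ZFC proves that a given player wins. If ZFC proves this for neither
player, then the determinacy of the game is independent of ZFC.
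\end{abstract}

\maketitle

\section{Introduction}

The decidability of the monadic second-order logic of order (MLO) over $\om$
has two classical extensions. The first goes up the ordinals: B\"uchi showed
that every ordinal below $\om_2$ has a decidable monadic theory \cite{BS73}.
The second goes from truth to games: B\"uchi and Landweber solved the
synthesis problem of Church \cite{Ch63,BL69}. This article combines the two
over the whole range of B\"uchi's theorem.

Fix an ordinal $\alpha>0$ and an MLO formula $\vp(\bar X,\bar Y)$. The
\emph{McNaughton game} $\mG^\alpha_\vp$ runs as follows.
\begin{enumerate}[(1)]
\item There is one round for each $\beta<\alpha$.
\item In round $\beta$, Player I decides which of the sets $\bar X$ contain
$\beta$. Player II then decides which of the sets $\bar Y$ contain $\beta$.
Both see all earlier moves.
\item The play is a win for Player I if the resulting sets satisfy $\vp$ in
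$(\alpha,<)$, and a win for Player II if they do not.
\end{enumerate}
A player \emph{wins the game} if he has a winning strategy, and the game is
\emph{determined} if some player wins it. The Church problem for $\alpha$
asks for the winner, given $\vp$.

\begin{thm}[B\"uchi--Landweber \cite{BL69}]\label{th:BL}
Every game $\mG^\om_\vp$ is determined, and its winner is computable from
$\vp$.
\end{thm}

Rabinovich extended this to all countable lengths. An ordinal is given to an
algorithm by a finite \emph{code} (Definition~\ref{def:code}).

\begin{thm}[Rabinovich \cite{R09}]\label{th:R}
For countable $\alpha>0$, every game $\mG^\alpha_\vp$ is determined, and its
winner is computable from $\vp$ and the code of $\alpha$.
\end{thm}

At length $\om$ the winner also has an MLO-definable strategy. This fails at
every length $\geq\om^\om$ (see \cite{R09}), and Rabinovich later solved the
problems of finite-state and definable strategies for countable lengths
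\cite{R09b}. Cristau and Horn \cite{CH08} proved the determinacy of graph
games of ordinal length in which a limit transition depends on the set of
cofinally visited states.

At $\om_1$, MLO can say that a set is stationary, and set theory enters.
Larson and Shelah \cite{LS08} studied one MLO game of length $\om_1$, the
\emph{stationary set splitting game}. They showed that each of the three
possibilities (a win for I, a win for II, no winner) is consistent with ZFC.
So Theorem~\ref{th:R} cannot be extended to $\om_1$ in ZFC alone.
A conjecture of Shelah, recorded in \cite[Section 10]{R09}, says that
\emph{it is consistent with ZFC that $\mG^{\om_1}_\vp$ is determined for
every $\vp$}. To our knowledge it has remained open. We prove a stronger
statement, using the following principle.

\begin{definition}[Club selection]
$\CS$ asserts that there is a function $f$ with values in $\{0,1\}$ and the
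following property. If $A_0,A_1\s\om_1$ are not both stationary, then there
is an $i$ such that $A_i$ is nonstationary and
\[
f(\alpha,A_0\cap\alpha,A_1\cap\alpha)=i\quad\text{for club many }\alpha<\om_1.
\]
\end{definition}

$\CS$ holds in $L$ and in every ccc forcing extension of $L$
(Lemma~\ref{lem:L}).

\begin{thm}[Main]\label{th:main}
Assume $\CS$; for example, assume $V=L$. For every ordinal $0<\alpha<\om_2$
and every formula $\vp(\bar X,\bar Y)$:
\begin{description}
\item[Determinacy] The game $\mG^\alpha_\vp$ is determined.
\item[Decidability] Its winner is computed by a single algorithm from $\vp$
and the code of $\alpha$.
\end{description}
\end{thm}

The principle $\CS$ is also necessary for this algorithm to be correct
(Corollary~\ref{cor:nec}). Our second theorem needs no extra axiom and
describes exactly which of these games ZFC settles.

\begin{thm}[Trichotomy]\label{th:tri}
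There is an algorithm which, given a formula $\vp$ and the code $c$ of a
nonzero ordinal below $\om_2$, answers \emph{I}, \emph{II} or
\emph{independent}, such that:
\begin{enumerate}[(1)]
\item If the answer is a player, then ZFC proves that he wins
$\mG^\alpha_\vp$ for every $\alpha$ with code $c$.
\item If the answer is \emph{independent}, then in $L$ the games
$\mG^\alpha_\vp$ with $\alpha$ of code $c$ are all determined, and after
adding $\aleph_2$ Cohen subsets of $\om_1$ to a model of CH none of them is.
\end{enumerate}
Hence, if ZFC is consistent, it is decidable whether ZFC proves that a given
player wins these games.
\end{thm}

For countable ordinals the third answer never occurs, so
Theorem~\ref{th:tri} contains Theorem~\ref{th:R}.

Both theorems rest on a reduction, valid in ZFC, to \emph{stationary games}.
These repeat a fixed finite game $\om_1$ times, and the winner depends only
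on the set of outcomes which occur stationarily often. The reduction combines
the game types of \cite{R09} with an induction on the ideals of the finite
semigroup of monadic types.

Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:types} sets up game types in a form that does not presuppose
determinacy. Section~\ref{sec:prod} studies transfinite products of types,
and Section~\ref{sec:red} proves the reduction. Theorems~\ref{th:main}
and~\ref{th:tri} are proved in Sections~\ref{sec:det} and~\ref{sec:prov}.
Section~\ref{sec:concl} lists open problems.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Notations and terminology}
We work in ZFC. The power set of $K$ is $\Ps K$. A \emph{word} over a finite
alphabet $\Sigma$ is a function $w$ from an ordinal to $\Sigma$, and
$w[\beta,\gamma)$ is its factor on the interval $[\beta,\gamma)$. A word is
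\emph{countable} if its length is.

We allow the players arbitrary finite nonempty sets of moves $\Sigma_\PI$ and
$\Sigma_\PII$, coded by tuples of bits. A play is then a word over
$\Sigma=\Sigma_\PI\times\Sigma_\PII$. The letter $P$ denotes a player.

\emph{Club} means closed unbounded. For a finite set $K$ and $x:\om_1\to K$,
let
\[
\Stat(x)=\{t\in K: x^{-1}(t)\text{ is stationary}\}.
\]
This set is nonempty, and $x(\alpha)\in\Stat(x)$ for club many $\alpha$.
We often use that a stationary set splits into any finite number of
stationary sets, and that the increasing enumeration of a club is the
identity on a club.

\subsection{Elements of the composition method}
For a word $w$ and a set $A$ of positions, $w\otimes A$ is the word over
$\Sigma\times\{0,1\}$ obtained by marking $A$. Following Shelah \cite{Sh75},
let the \emph{$0$-type} $\tp_0(w)$ consist of the letters of $w$ and the
pairs $(w(\beta),w(\gamma))$ with $\beta<\gamma$, and let
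\[
\tp_{n+1}(w)=\{\tp_n(w\otimes A): A\text{ a set of positions of }w\}.
\]
The $n$-types belong to a computable finite set $T_n(\Sigma)$ of
\emph{formal} $n$-types. We write $T$ when $n$ and $\Sigma$ are fixed.

\begin{thm}[Composition Theorem, {\cite[Section 2]{Sh75}}]\label{th:comp}\hfill
\begin{enumerate}[(1)]
\item For every formula $\vp$ and every $n$ above a computable bound, one can
compute $G\s T$ such that $w\models\vp$ iff $\tp_n(w)\in G$. Conversely, each
condition $\tp_n(w)\in G$ is expressed by a computable formula.
\item There is a product operation on ordinal-indexed sequences over $T$ such
that the $n$-type of a concatenation $\prod_i u_i$ is $\prod_i\tp_n(u_i)$.
For $G\s T$ one can compute a formula which holds of a sequence $(t_i)$,
viewed as a word over $T$, iff $\prod_i t_i\in G$.
\end{enumerate}
\end{thm}

Explicitly, the product of $(n+1)$-types $t_i$ is
$\{\prod_i s_i: s_i\in t_i\text{ for all }i\}$. We write types
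multiplicatively because we shall compute in their semigroup.

\begin{thm}[B\"uchi \cite{BS73}; see also \cite{Sh75}]\label{th:buchi}
The monadic theory of $(\om_1,<)$ is decidable.
\end{thm}

Let $S$ be the set of $n$-types of nonempty countable words, and $U$ the set
of $n$-types of words of length $\om_1$. Both sets, the multiplication of $S$
and the map $s\mapsto s^\om$ are computable by these two theorems.
Countability of an ordinal is expressible in MLO. So there is an $n_0$ such
that, for $n\geq n_0$, the $n$-type of a word tells whether it is countable.

\subsection{Finite semigroups}
Let $S^1$ be $S$ with an identity adjoined. Write $s\leq_\mJ t$ if
$s\in S^1tS^1$. The classes of the associated equivalence are the
\emph{$\mJ$-classes}. Write $s\mR t$ if $sS^1=tS^1$. We use the standard
\emph{stability} of finite semigroups (see \cite{PP04}): for $s,t$ in the
same $\mJ$-class,
\[
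s\in tS^1\ \Longrightarrow\ s\mR t,
\qquad\qquad
s\in S^1t\ \Longrightarrow\ t\in S^1s .
\]

\subsection{Forcing}
$\Add(\om_1,\lambda)$ adds $\lambda$ Cohen subsets of $\om_1$ by countable
conditions. For stationary $A\s\om_1$, $\Club(A)$ consists of the closed
bounded subsets of $A$, ordered by end-extension. The following facts are
used only in Section~\ref{sec:prov}.

\begin{fact}\label{fact}\hfill
\begin{enumerate}[(1)]
\item A $\sigma$-closed forcing adds no countable sequences of ordinals and
preserves stationary subsets of $\om_1$. Under CH, $\Add(\om_1,\lambda)$ has
the $\aleph_2$-chain condition \cite{Je03}.
\item $\Club(A)$ adds a club contained in $A$, and preserves $\om_1$ and the
stationary subsets of $A$ \cite{BHK76}, \cite[Chapter 23]{Je03}.
\item Under CH, a separative $\sigma$-closed forcing of size $\aleph_1$, in
which each condition has $\aleph_1$ pairwise incompatible extensions, is
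equivalent to $\Add(\om_1,1)$ \cite[Section 14]{Cu10}; see also \cite{GS17}.
\end{enumerate}
\end{fact}

\subsection{Ordinals below $\om_2$}
\begin{definition}[Code of an ordinal]\label{def:code}
An ordinal $0<\alpha<\om_2$ has a unique representation
\[
\alpha=\om_1^\om\mu+\om_1^k\beta_k+\dots+\om_1\beta_1+\beta_0
\]
with countable $\beta_i$ and $k$ minimal. Write
$\beta_i=\om^\om\gamma_i+\zeta_i$ with $\zeta_i<\om^\om$. The \emph{code} of
$\alpha$ records whether $\mu=0$ and, if not, whether $\om_1^\om\mu$ has
cofinality $\om$ or $\om_1$. For each $i\le k$ it also records whether
$\gamma_i=0$, and the Cantor normal form of $\zeta_i$.
\end{definition}

For countable ordinals this is the information in the code of \cite{R09}.

\section{Game types}\label{sec:types}

Fix $\Sigma$ and $n$. We need games whose length depends on the play.
A \emph{rule} is a set $B$ of nonempty words of length $<\om_2$ such that
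every word of length $\om_2$ has exactly one prefix in $B$. To play a
\emph{$B$-block} is to play until the word built lies in $B$. We identify an
ordinal $0<\alpha<\om_2$ with the rule $\Sigma^\alpha$.

For an upward closed family $\mC\s\Ps K$, its \emph{dual} is
\[
\mC^*=\{H\s K: K\sm H\notin\mC\}
=\{H\s K: H\text{ meets every member of }\mC\}.
\]
Note that $\mC^{**}=\mC$.

\begin{definition}[Game types]
The \emph{game type} $\gt_P(B)$ is the family of all $G\s T$ such that $P$
has a strategy for which every word of $B$ consistent with it has its type in
$G$. The rule $B$ is \emph{determinate} if $\gt_\PII(B)=\gt_\PI(B)^*$.
\end{definition}

A game type is upward closed, contains $T$ and does not contain $\emptyset$.
The inclusion $\gt_\PII(B)\s\gt_\PI(B)^*$ always holds. Thus $\alpha$ is
determinate iff all games of length $\alpha$ whose outcome depends only on
the $n$-type are determined. If $T_0\s T$ contains the types of all words in
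$B$, then $G\in\gt_P(B)$ iff $G\cap T_0\in\gt_P(B)$. In that case we may
regard game types as families of subsets of $T_0$ and take duals in $T_0$.

Let $0<\lambda\leq\om_1$, let $B_i$ $(i<\lambda)$ be rules, and let $T_0$
contain the types of all their words. Let $Z$ be a set of nonempty sequences
over $T_0$, of length at most $\lambda$, such that each sequence of length
$\lambda$ has exactly one prefix in $Z$. The \emph{composite rule} $B$ says:
play a $B_0$-block, then a $B_1$-block, and so on, until the sequence of the
types of the blocks lies in $Z$. For a player $P$ and $G\s T$, the
\emph{proposal game} for $P$ and $G$ is as follows.
\begin{description}
\item[Round $i$] Proposer picks $H_i\in\gt_P(B_i)$ with $H_i\s T_0$.
Responder answers with some $t_i\in H_i$.
\item[Winning condition] The play stops when the sequence of answers lies in
$Z$. Proposer wins if the product of the answers is in $G$.
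\end{description}

These games, and the argument for part (B) below, come from
\cite[Sections 3--4]{R09}. What matters here is that part (A) holds without
any determinacy assumption.

\begin{lem}[Simulation]\label{lem:sim}\hfill
\begin{enumerate}[\bf A:]
\item $G\in\gt_P(B)$ iff Proposer wins the proposal game for $P$ and $G$.
\item If every $B_i$ is determinate, and the proposal game for I and $G$ is
determined for every $G$, then $B$ is determinate.
\end{enumerate}
\end{lem}

\begin{proof}
(A) Suppose that Proposer wins. At the start of the $i$-th block, $P$ looks
up the proposal $H_i$. He plays the block by a strategy witnessing
$H_i\in\gt_P(B_i)$, and reports its type as Responder's answer. The type of
the whole word is the product of the answers, so it is in $G$.

Conversely, let $\sigma$ witness $G\in\gt_P(B)$. Proposer keeps blocks $u_j$
$(j<i)$ whose types are the answers so far and whose concatenation $u$ is
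consistent with $\sigma$. He proposes
\[
H_i=\{\tp_n(v): v\in B_i\text{ and }uv\text{ is consistent with }\sigma\}.
\]
The continuation of $\sigma$ after $u$ witnesses $H_i\in\gt_P(B_i)$. After
the answer $t_i$, he chooses such a $v$ of type $t_i$ as $u_i$. Consistency
is preserved at limits. When the play stops he holds a word of $B$ consistent
with $\sigma$, so the product of the answers is in $G$.

(B) Let $G\notin\gt_\PI(B)$. By (A), Responder has a winning strategy $\rho$
in the proposal game for I and $G$. We describe a strategy for Proposer in
the game for II and $T\sm G$. He keeps an auxiliary play consistent with
$\rho$. In round $i$ he proposes the set $H$ of all answers that $\rho$ would
now give to the various legal proposals. This set meets every member of
$\gt_\PI(B_i)$, so $H\in\gt_\PII(B_i)$. When $t\in H$ is chosen, he extends
the auxiliary play by a proposal to which $\rho$ answers $t$. The two plays
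have the same answers, so their product is outside $G$. By (A),
$T\sm G\in\gt_\PII(B)$.
\end{proof}

If $\lambda\in\{\om,\om_1\}$, all $B_i$ are equal and $Z=T^\lambda$, then the
proposal game is a McNaughton game of length $\lambda$ over a new alphabet.
Proposer is Player I, and Player II loses if he ever answers outside the
proposed set. The winning formula is computable by Theorem~\ref{th:comp}.
The same holds if $\lambda=\om$ and $Z$ also stops the play at the first
answer in a given subset of $T$: one ignores the later answers when forming
the product.

\begin{definition}[Stationary games]
A \emph{stationary game} is a triple $\Gamma=(K,\mD,\mF)$, where $K$ is
finite, $\mD\s\Ps K$ is upward closed, and $\mF$ is a family of nonempty
subsets of $K$. A \emph{strategy} is a map $\sigma:K^{<\om_1}\to\mD$.
A sequence $x$ \emph{follows $\sigma$ at $\alpha$} if
$x(\alpha)\in\sigma(x\res\alpha)$. The strategy is \emph{winning} if
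$\Stat(x)\in\mF$ for every $x\in K^{\om_1}$ that follows it everywhere.

Let $\bW$ be the set of stationary games which have a winning strategy.
The \emph{dual} of $\Gamma$ is $\Gamma^*=(K,\mD^*,\mF^c)$, where $\mF^c$
consists of the nonempty subsets of $K$ not in $\mF$. We call $\Gamma$
\emph{determinate} if $\Gamma\in\bW$ or $\Gamma^*\in\bW$.
\end{definition}

If $\emptyset\in\mD$ then $\Gamma\in\bW$, and if $\mD=\emptyset$ then
$\Gamma\notin\bW$. The games $\Gamma$ and $\Gamma^*$ are never both in $\bW$,
since for any two strategies there is a sequence following both.

\section{Product Lemmas for Types}\label{sec:prod}

The lemmas of this section concern words only. The first is a form of the
conjugacy argument for linked pairs in $\om$-semigroups \cite{PP04}. The last
two are variants of the analysis of $\om_1$ by B\"uchi \cite{BS73} and Shelah
\cite{Sh75}. We prove them in the form that we need.

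Let $J$ be a $\mJ$-class of $S$. A sequence over $S$ is \emph{$J$-smooth} if
it has countable limit length, and its terms and the products of its nonempty
proper initial segments all lie in $J$. The product over any nonempty bounded
interval then lies in $J$, because it is $\mJ$-below a term and $\mJ$-above
an initial product. For the same reason, a sequence of countable limit length
is $J$-smooth whenever its terms and its product lie in $J$.

\begin{lem}\label{lem:limit}
Two $J$-smooth sequences whose first terms are $\mathcal R$-equivalent have
the same product.
\end{lem}

\begin{proof}
By Ramsey's theorem, the first sequence has cofinal indices $0<i_0<i_1<\cdots$
such that all products over intervals $[i_m,i_{m'})$ equal one element $e$.
Let $s$ be the product over $[0,i_1)$. Then $s,e\in J$, $ee=e$, $se=s$, and
the whole product is $se^\om$. By stability, $s$ is $\mathcal R$-equivalent
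to the first term. Obtain $s',e'$ from the second sequence in the same way.
Then $s\mR s'$.

Choose $a,b\in S^1$ with $sa=s'$ and $s'b=s$. These equations survive if we
replace $a$ by $eae'$ and $b$ by $e'be$, so assume $ea=a$ and $e'b=b$. Since
$s=se$, stability gives $d\in S^1$ with $e=ds$. Then $ab=eab=dsab=ds=e$.
Symmetrically, $ba=e'$. Hence
\[
se^\om=s(ab)^\om=sa(ba)^\om=s'e'^{\,\om}.\qedhere
\]
\end{proof}

Let $\Lambda_J$ be the set of elements of $J$ that are products of $J$-smooth
sequences. It equals $J\cap\{se^\om:s,e\in J\}$, so it is computable.
For $q\in\Lambda_J$ put
\[
K_q=\{t\in\Lambda_J: qt\in J\}.
\]
Call $K\s S$ \emph{flat} if the product of every nonempty countable sequence
over $K$ equals its first term.

\begin{lem}\label{lem:flat}
Let $q\in\Lambda_J$. Then $q\prod_it_i=q$ for every countable sequence
$(t_i)$ over $K_q$, and $K_q$ is flat.
\end{lem}

\begin{proof}
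First we show:
\begin{itemize}
\item[$(*)$] If a nonempty countable sequence over $\Lambda_J$ has its
product in $J$, then this product equals the first term.
\end{itemize}
Replace each term by a $J$-smooth sequence with that product. The
concatenation is $J$-smooth, and it begins like the sequence substituted for
the first term. So $(*)$ follows from Lemma~\ref{lem:limit}.

We prove $q\prod_it_i=q$ by induction on the length. At a successor step,
$qt=q$ for $t\in K_q$ by $(*)$. At a limit step, the sequence
$q,t_0,t_1,\dots$ is $J$-smooth by the induction hypothesis. Now $q$ is itself
the product of a $J$-smooth sequence, whose first term is
$\mathcal R$-equivalent to $q$ by stability. So Lemma~\ref{lem:limit} shows
that $q\prod_it_i=q$.

Finally, let $p$ be the product of a nonempty countable sequence $(t_i)$ over
$K_q$. Then $q=qp\leq_\mJ p\leq_\mJ t_0$, so $p\in J$, and $p=t_0$ by $(*)$.
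\end{proof}

\begin{lem}\label{lem:club}
For every word $w$ of length $\om_1$ there are a club $E$, a flat set $Y$ of
$n$-types and a map $z:E\to Y$ such that $\tp_n(w[\beta,\gamma))=z(\beta)$
for all $\beta<\gamma$ in $E$.
\end{lem}

\begin{proof}
Consider nonempty countable factors only. Pass to a tail of $w$ in which
every type of a factor occurs arbitrarily late. Some factor of the tail
contains factors of all these finitely many types. Let $a$ be its type and
$J$ the $\mJ$-class of $a$. Every factor of the tail has type $\geq_\mJ a$.
So every factor of the tail which contains a factor of type $a$ has its type
in $J$.

Cut the tail into $\om_1$ consecutive countable pieces, each containing a
factor of type $a$, and group the pieces into consecutive $\om$-sequences.
The types $q_i$ $(i<\om_1)$ of the groups lie in $\Lambda_J$, and all their
nonempty countable initial products lie in $J$. By $(*)$ these products equal
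$q_0$. Hence $q_0q_i=q_0$ for $i>0$, that is, $q_i\in K_{q_0}$. Take
$Y=K_{q_0}$, let $E$ be the set of starting positions of the groups with
$i>0$, and let $z$ give their types.
\end{proof}

\begin{lem}[Stationary Product Lemma]\label{lem:stat}
Let $K$ be a flat set of $n$-types and let $x,y\in K^{\om_1}$. If $x(0)=y(0)$
and $\Stat(x)=\Stat(y)$, then $\prod_ix(i)=\prod_iy(i)$.
\end{lem}

\begin{proof}
We use induction on $n$, for all alphabets at once. Choose countable words
$u_i,v_i$ of types $x(i),y(i)$, and let $u=\prod_iu_i$ and $v=\prod_iv_i$.
The $0$-type of $u$ is the union of the $0$-types of the words
$\prod_{i<j}u_i$, $0<j<\om_1$. For $n=0$ these all equal $x(0)$, so the claim
holds.

Now let $K$ consist of $(n+1)$-types. By symmetry it suffices, given $A$, to
find $A'$ with $\tp_n(v\otimes A')=\tp_n(u\otimes A)$. Apply
Lemma~\ref{lem:club} to $u\otimes A$ to get $E$, $Y$ and $z$. Let $Q$ be the
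set of pairs which equal $(x(i),z(i))$ for stationarily many $i\in E$. Its
first projection is $\Stat(x)$. Shrink $E$ to a club of nonzero ordinals such
that, for $i\in E$, the block $u_i$ starts at position $i$ and
$(x(i),z(i))\in Q$.

For $i<j$ in $E$, the factor $u[i,j)$ has $(n+1)$-type $x(i)$ by flatness,
and its marked version has $n$-type $z(i)$. Thus $r\in t$ for all
$(t,r)\in Q$. Let $i_0=\min E$. Likewise, the $n$-type $s$ of
$(u\otimes A)[0,i_0)$ belongs to $x(0)$.

Choose a club $E'$ of nonzero ordinals on which $y$ takes values in
$\Stat(y)$, and whose minimum $j_0$ satisfies $y(j_0)=x(i_0)$. By splitting
stationary sets, choose $z':E'\to Y$ such that $z'(j_0)=z(i_0)$, every pair
$(y(j),z'(j))$ is in $Q$, and every pair in $Q$ occurs stationarily often.

The word $\prod_{i<j_0}v_i$ has type $y(0)=x(0)$, so it can be marked to have
$n$-type $s$. For consecutive $j<j'$ in $E'$, the word
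$\prod_{j\leq i<j'}v_i$ has type $y(j)$, so it can be marked to have $n$-type
$z'(j)$. Let $A'$ be the union of these markings. Then
\[
\tp_n(u\otimes A)=s\prod_{i\in E}z(i),\qquad
\tp_n(v\otimes A')=s\prod_{j\in E'}z'(j).
\]
Reindexed by $\om_1$, the sequences $z$ and $z'$ have the same first term.
They also have the same set of stationary values, the second projection of
$Q$. Since $Y$ is flat, the induction hypothesis finishes the proof.
\end{proof}

\begin{cor}\label{cor:star}
For $q\in\Lambda_J$ and $x\in K_q^{\om_1}$, the type $q\prod_ix(i)$ depends
only on $q$ and $X=\Stat(x)$. It is computable from them, and we denote it by
$q*X$.
\end{cor}

\begin{proof}
Fix $t\in K_q$. Since $q=qt$, we may put $t$ in front of $x$. This does not
change $\Stat(x)$, so Lemma~\ref{lem:stat} applies. For each $\tau\in T$,
the existence of an $x\in K_q^{\om_1}$ with $\Stat(x)=X$ and
$q\prod_ix(i)=\tau$ is an MLO statement about $\om_1$. It is decidable by
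Theorem~\ref{th:buchi}.
\end{proof}

\section{Reduction to Stationary Games}\label{sec:red}

We first treat length $\om_1$, which is the central step.

\begin{lem}\label{lem:om1}
Given $\Sigma$, $n\geq n_0$ and $P$, the family $\gt_P(\om_1)$ is computable
with oracle $\bW$. If all stationary games are determinate, then so is
$\om_1$.
\end{lem}

\begin{proof}
List the $\mJ$-classes of $S$ as $J_0,\dots,J_{r-1}$ so that no class is
strictly below a later one. Then $I_k=J_k\cup\dots\cup J_{r-1}$ is an ideal,
$I_0=S$ and $I_r=\emptyset$. We define rules $B_0,\dots,B_r$ such that
\begin{itemize}
\item[$(\dagger)$] the words of $B_k$ have length at most $\om_1$, and the
countable ones have types in $I_k$.
\end{itemize}
Along the way we compute $\gt_P(B_k)$, and show that $B_k$ is determinate if
all stationary games are. This suffices, since $(\dagger)$ forces
$B_r=\Sigma^{\om_1}$.

Let $B_0=\Sigma$. This is a game of one round, and all claims are clear.
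Given $B_k$, write $J=J_k$ and $\Lambda=\Lambda_J$, and proceed in two steps.

\medskip\noindent\textbf{Step 1.}
Let $B'$ be the rule: play $\om$ many $B_k$-blocks, but stop at once after a
block whose type is in $U$. The corresponding proposal games are McNaughton
games of length $\om$. By Theorem~\ref{th:BL} and Lemma~\ref{lem:sim},
$\gt_P(B')$ is computable from $\gt_P(B_k)$, and $B'$ is determinate if $B_k$
is.

The words of $B'$ have length at most $\om_1$. The type of a countable one is
a product of $\om$ elements of $I_k$, so it lies in $I_k$. If it lies in $J$,
then none of these elements is in $I_{k+1}$, so they form a $J$-smooth
sequence. Therefore all words of $B'$ have types in
\[
T_0=U\cup I_{k+1}\cup\Lambda .
\]

\noindent\textbf{Step 2.}
Let $B_{k+1}$ be the rule: play $B'$-blocks until the product of their types
is outside $J$. This happens after at most $\om_1$ blocks, and at once after
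an uncountable block. So $(\dagger)$ holds for $k+1$.

Fix $P$ and $G\s T$, and let $\mC=\gt_P(B')\cap\Ps{T_0}$. For $q\in\Lambda$
define
\begin{align*}
E_q&=\{t\in T_0\sm K_q: qt\in G\},\\
\mD_q&=\{H\s K_q: H\cup E_q\in\mC\},\\
\mF_q&=\{X\s K_q: X\neq\emptyset\text{ and }q*X\in G\},
\end{align*}
and let $\Gamma_q=(K_q,\mD_q,\mF_q)$. Put
\[
G'=\bigl(G\cap(T_0\sm\Lambda)\bigr)\cup\{q\in\Lambda:\Gamma_q\in\bW\}.
\]
We claim that
\begin{equation}\label{eq:step}
G\in\gt_P(B_{k+1})\iff G'\in\mC .
\end{equation}
By Lemma~\ref{lem:sim}(A), it is enough to show that $G'$ is the set of first
answers $q$ after which Proposer wins the rest of the proposal game. If
$q\notin\Lambda$, the play is over and this is clear.

Let $q\in\Lambda$. While the later answers are in $K_q$, the product remains
$q$ by Lemma~\ref{lem:flat}, also at countable limit rounds, and the play
continues. An answer $t\in T_0\sm K_q$ gives $qt\notin J$ and ends the play.
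Proposer then wins iff $t\in E_q$. If the later answers form a sequence
$x\in K_q^{\om_1}$, he wins iff $\Stat(x)\in\mF_q$, by
Corollary~\ref{cor:star}.

It follows that a winning strategy for the rest of the game proposes only
subsets of $K_q\cup E_q$ at the positions it can reach. The intersections of
these proposals with $K_q$ lie in $\mD_q$. Extended arbitrarily to the other
positions, they form a winning strategy in $\Gamma_q$. Conversely, adding
$E_q$ to each value of a winning strategy in $\Gamma_q$ wins the rest of the
game. This proves \eqref{eq:step}, which computes $\gt_P(B_{k+1})$ with
oracle $\bW$.

Suppose finally that $B'$ and all stationary games are determinate. Perform
the construction for I and $G$, and also for II and $T\sm G$. Passing from
the first to the second replaces $\mC$ by $\mC^*$, and $E_q$ by its
complement in $T_0\sm K_q$. Hence it replaces $\mD_q$ by $\mD_q^*$ and
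$\Gamma_q$ by $\Gamma_q^*$. Exactly one of these two games is in $\bW$, so
$G'$ is replaced by $T_0\sm G'$. Either $G'\in\mC$ or $T_0\sm G'\in\mC^*$.
By \eqref{eq:step}, $B_{k+1}$ is determinate.
\end{proof}

Next we pass to the other ordinals. Fix $\Sigma$ and $n$. For nonzero
$\alpha,\beta<\om_2$, write $\alpha\sim\beta$ if $\gt_P(\alpha)=\gt_P(\beta)$
for both players. The proof of the next lemma adapts the pigeonhole argument
of \cite[Section 7]{R09}, which goes back to \cite{Sh75}.

\begin{lem}\label{lem:term}
From $\Sigma$, $n$ and the code of $\alpha$ one can compute a term, built from
$1$ by addition and by right multiplication by $\om$ and $\om_1$, whose value
is $\sim\alpha$. If $\alpha$ is countable, the term does not involve $\om_1$.
\end{lem}

\begin{proof}
The relation $\sim$ has at most $N=(2^{2^{|T|}})^2$ classes. By
Lemma~\ref{lem:sim}(A), it is preserved by sums of length at most $\om_1$.

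Fix $0<\delta<\om_2$ and $\kappa\in\{\om,\om_1\}$. There are $p<r\leq N$ with
$\delta\kappa^p\sim\delta\kappa^r$. If $r=p+1$, then
$\delta\kappa^{p+1}\sim\delta\kappa^{p+2}$. The same holds if $r\geq p+2$,
because
\[
\delta\kappa^{p+2}=(\delta\kappa^{p+1}+\delta\kappa^p)\kappa
\sim(\delta\kappa^{p+1}+\delta\kappa^r)\kappa
=\delta\kappa^{r+1}\sim\delta\kappa^{p+1}.
\]
So $\eta=\delta\kappa^N$ satisfies $\eta\sim\eta\kappa$. For $0<\nu<\kappa$
it follows that $\eta\nu+\eta\sim\eta\nu+\eta\kappa=\eta\kappa\sim\eta$.

We show by induction that, for $0<\mu<\kappa^+$,
\begin{equation}\label{eq:mult}
\eta\mu\sim\eta\om\ \text{ if }\cf(\mu)=\om,
\qquad
\eta\mu\sim\eta\ \text{ otherwise.}
\end{equation}
The case $\mu=1$ is trivial. If $\mu=\mu'+1>1$, then $\eta\mu'\sim\eta\nu$
for some $0<\nu<\kappa$; for $\kappa=\om$ this uses $\eta\om\sim\eta$. Hence
$\eta\mu\sim\eta\nu+\eta\sim\eta$. A limit $\mu$ is a sum of $\cf(\mu)$
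successor ordinals smaller than $\mu$, so $\eta\mu\sim\eta\cdot\cf(\mu)$.
If $\cf(\mu)=\om_1$, then $\kappa=\om_1$ and $\eta\om_1\sim\eta$.
This proves \eqref{eq:mult}.

Now write $\alpha$ as in Definition~\ref{def:code}, omitting zero summands.
Since $\om_1^\om\mu=\om_1^N(\om_1^\om\mu)$, by \eqref{eq:mult} we may replace
this summand by $\om_1^N\om$ or $\om_1^N$, according to its cofinality.
Similarly, \eqref{eq:mult} with $\kappa=\om$ and $\delta=\om_1^i$ lets us
replace $\om_1^i\om^\om\gamma_i$ by $\om_1^i\om^N$. Each $\om_1^i\zeta_i$ is
already a finite sum of ordinals $\om_1^i\om^j$.
\end{proof}

\begin{thm}[Reduction]\label{th:red}
There is an oracle algorithm $\Alg$, whose inputs are a formula $\vp$, a code
$c$ and a player $P$, for which ZFC proves the following.
\begin{enumerate}[(1)]
\item With any oracle $\bO\s\bW$ the algorithm halts. If it accepts, then $P$
wins $\mG^\alpha_\vp$ for every $\alpha$ with code $c$.
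\item With oracle $\bW$ it accepts whenever $P$ wins $\mG^\alpha_\vp$ for
some $\alpha$ with code $c$.
\item If all stationary games are determinate, then all games
$\mG^\alpha_\vp$ with $0<\alpha<\om_2$ are determined.
\end{enumerate}
For the code of a countable ordinal, the oracle is not consulted.
\end{thm}

\begin{proof}
Compute $n$ and the set $G$ of $n$-types that are winning for $P$, and then
the term of Lemma~\ref{lem:term}. Compute the game types of its subterms by
Lemma~\ref{lem:sim}(A). For a sum, the proposal game is finite. For a product
with $\om$, it is solved by Theorem~\ref{th:BL}. For a product with $\om_1$,
it is a McNaughton game of length $\om_1$, and is solved by
Lemma~\ref{lem:om1}, applied with the new alphabet and a suitable new $n$.
Accept iff $G$ belongs to the game type computed for the whole term.

With oracle $\bW$ all the computed families are correct. This gives (2).
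Under the hypothesis of (3), all these proposal games are determined. So
every subterm is determinate by Lemma~\ref{lem:sim}(B), and hence so is
$\alpha$. This gives (3).

For (1), let the algorithm add $T$ to every family that it computes and close
the family upwards. This changes nothing when the oracle is $\bW$. We claim
that with an oracle $\bO\s\bW$, every computed family is contained in the
true game type. Each step, including those inside Lemma~\ref{lem:om1}, admits
a set only on the ground that Proposer wins a proposal game played with
previously computed families. In \eqref{eq:step} this uses $\bO\s\bW$.
Such a win remains a win when these families are enlarged to the true ones.
The claim follows by induction along the computation, and it implies (1).
\end{proof}

\section{Determinacy and Decidability}\label{sec:det}

We first verify $\CS$ in $L$. The proof is a condensation argument of the
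kind Jensen used for diamond principles. Comparing the traces of clubs on a
countable ordinal is also the idea behind the principle $\mC{+}$ of
\cite{LS08}, which holds in $L$ and decides the splitting game there.

\begin{lem}\label{lem:L}
If every club in $\om_1$ contains a constructible club, then $\CS$ holds.
In particular, it holds in $L$ and in every ccc extension of $L$.
\end{lem}

\begin{proof}
Given $a_0,a_1\s\alpha$, take the $<_L$-least constructible club $c$ in
$\alpha$ which is disjoint from $a_0$ or from $a_1$. Let $f(\alpha,a_0,a_1)$
be the least $i$ with $c\cap a_i=\emptyset$. If there is no such $c$, let the
value be $0$.

Suppose that $A_0,A_1$ are not both stationary. Let $C$ be the $<_L$-least
constructible club in $\om_1$ disjoint from one of them, and let $i$ be least
with $C\cap A_i=\emptyset$. Then $C\in L_{\om_2}$. For club many $\alpha$
there is a countable
\[
M\prec(L_{\om_2},\in,A_0,A_1)\quad\text{with }C,\om_1\in M
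\text{ and }M\cap\om_1=\alpha,
\]
where $A_0,A_1$ are treated as predicates. By condensation, $M$ collapses to
$(L_\beta,\in,A_0\cap\alpha,A_1\cap\alpha)$ for a limit $\beta$, and $C$
collapses to $C\cap\alpha$. By elementarity, $C\cap\alpha$ is the $<_L$-least
element of $L_\beta$ which is a club in $\alpha$ disjoint from one of the two
predicates, and $i$ is the least index of a predicate that it misses. Since
$L_\beta$ is an initial segment of $<_L$, we get
$f(\alpha,A_0\cap\alpha,A_1\cap\alpha)=i$.

The last assertion holds because every club in a ccc extension contains a
club of the ground model.
\end{proof}

\begin{lem}\label{lem:select}
Assume $\CS$, and let $K$ be finite and nonempty. There is a map
$h:K^{<\om_1}\to K$ such that, whenever $x\in K^{\om_1}$ and $\Stat(x)\ne K$,
some $t\in K\sm\Stat(x)$ satisfies $h(x\res\alpha)=t$ for club many $\alpha$.
\end{lem}

\begin{proof}
Order $K$ linearly. Given $p\in K^\alpha$, hold a match between each two
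elements $t_0<t_1$, with winner $t_i$ for
$i=f(\alpha,p^{-1}(t_0),p^{-1}(t_1))$. Let $h(p)$ be the least element among
those with the most wins.

Let $m=|\Stat(x)|<|K|$. On a club of $\alpha$, every match for $x\res\alpha$
that involves an element outside $\Stat(x)$ has a constant winner, and this
winner is outside $\Stat(x)$. On this club, each element outside $\Stat(x)$
has a constant number of wins, which is at least $m$. Each element of
$\Stat(x)$ has at most $m-1$ wins. The lemma follows.
\end{proof}

We solve stationary games by the recursion that McNaughton and Zielonka used
for Muller games \cite{Mc93,Zi98}. The map $h$ takes the place of their finite
memory. For $\Gamma=(K,\mD,\mF)$ and $t\in K$, put $K^t=K\sm\{t\}$ and
\[
\Gamma^t=\bigl(K^t,\ \{H\s K^t:H\cup\{t\}\in\mD\},\ \mF\cap\Ps{K^t}\bigr).
\]
Directly from the definitions,
\begin{equation}\label{eq:dual}
(\Gamma^t)^*=\bigl(K^t,\ \mD^*\cap\Ps{K^t},\ \mF^c\cap\Ps{K^t}\bigr).
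\end{equation}
Define a decidable set $\bW_1$ of stationary games by recursion on $|K|$.
\begin{enumerate}[(i)]
\item If $\emptyset\in\mD$, then $\Gamma\in\bW_1$. If $\mD=\emptyset$, then
$\Gamma\notin\bW_1$.
\item If (i) does not apply and $K\in\mF$, then $\Gamma\in\bW_1$ iff $|K|=1$
or $\Gamma^t\in\bW_1$ for all $t\in K$.
\item In the remaining case $\Gamma^*$ falls under (ii), and
$\Gamma\in\bW_1$ iff $\Gamma^*\notin\bW_1$.
\end{enumerate}

Call a strategy \emph{robust} if $\Stat(x)\in\mF$ for every $x$ which follows
it at club many $\alpha$. This strengthening of ``winning'' is what makes the
induction work.

\begin{thm}\label{th:stat}
Assume $\CS$. If $\Gamma\in\bW_1$, then $\Gamma$ has a robust strategy.
Otherwise $\Gamma^*$ has one. Consequently all stationary games are
determinate, and $\bW=\bW_1$.
\end{thm}

\begin{proof}
We use induction on $|K|$. In case (i), constantly proposing $\emptyset$ is
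robust for $\Gamma$ or for $\Gamma^*$, respectively. Case (iii) follows from
case (ii) applied to $\Gamma^*$. So consider case (ii), where $K\in\mD$ and
$K\in\mF$. If $|K|=1$, always propose $K$.

Let $|K|\geq2$. For each $t$ fix a map $\pi_t:K\to K^t$ which is the identity
on $K^t$, and apply it to sequences termwise.

Suppose that $\Gamma^t\notin\bW_1$ for some $t$, and let $\rho$ be robust for
$(\Gamma^t)^*$. By \eqref{eq:dual}, $p\mapsto\rho(\pi_tp)$ is a strategy in
$\Gamma^*$. Let $x$ follow it on a club. On that club $x$ avoids $t$, so it
agrees there with $\pi_tx$, and $\pi_tx$ follows $\rho$ there. Hence
$\Stat(x)=\Stat(\pi_tx)\in\mF^c$.

Suppose instead that every $\Gamma^t$ is in $\bW_1$, and let $\sigma_t$ be
robust for $\Gamma^t$. With $h$ from Lemma~\ref{lem:select}, define
\[
\sigma(p)=\sigma_t(\pi_tp)\cup\{t\},\qquad\text{where }t=h(p).
\]
The values of $\sigma$ lie in $\mD$. Let $x$ follow $\sigma$ on a club.
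If $\Stat(x)=K$, then $\Stat(x)\in\mF$. Otherwise there are a fixed $t$ and a
club on which $h(x\res\alpha)=t$, $x(\alpha)\neq t$, and $x$ follows $\sigma$.
On this club $\pi_tx$ agrees with $x$ and follows $\sigma_t$. Hence
$\Stat(x)=\Stat(\pi_tx)\in\mF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:stat}, all stationary games are determinate and $\bW$ is
the decidable set $\bW_1$. So determinacy is Theorem~\ref{th:red}(3), and
$\Alg$ with oracle $\bW_1$ computes the winner.
\end{proof}

By Lemma~\ref{lem:L}, this proves Shelah's conjecture. No large cardinals are
needed, and the conclusion is also consistent with Martin's Axiom together
with the failure of CH.

\begin{cor}\label{cor:nec}
$\CS$ holds iff the algorithm of Theorem~\ref{th:main} names a player with a
winning strategy for every game of length $\om_1$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, let
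$\vp(X,Y_0,Y_1)$ say: $Y_0$ and $Y_1$ are both stationary, or $Y_0\cup X$ is
nonstationary, or $Y_1\cup(\om_1\sm X)$ is nonstationary. A strategy for
Player I in $\mG^{\om_1}_\vp$ amounts to a function
$f(\alpha,Y_0\cap\alpha,Y_1\cap\alpha)$ which gives the bit $X(\alpha)$.
It is winning exactly when it witnesses $\CS$. The algorithm is correct in
$L$, so it names Player I for $\vp$. If this answer is correct, $\CS$ holds.
\end{proof}

\section{Provable Winning Strategies}\label{sec:prov}

Let $\bW_0$ be the set of stationary games $(K,\mD,\mF)$ for which there is a
nonempty $\mD'\s\mD$ such that
\[
\text{every }X\s\textstyle\bigcup\mD'\text{ that meets all members of }\mD'
\text{ belongs to }\mF .
\]
The set $\bW_0$ is decidable.

\begin{lem}\label{lem:simple}
$\bW_0\s\bW$.
\end{lem}

\begin{proof}
Partition $\om_1$ into stationary sets $A_H$, for $H\in\mD'$, and propose $H$
at all rounds in $A_H$. If $x$ follows this strategy, then $\Stat(x)$ is
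contained in $\bigcup\mD'$ and meets every $H\in\mD'$.
\end{proof}

We now show that there need be no other wins. The method, a generic play
followed by shooting a club, was used by Larson and Shelah for the splitting
game \cite[Section 2]{LS08}.

\begin{lem}\label{lem:kill}
Assume CH. Let $\sigma$ be a strategy in a stationary game
$\Gamma\notin\bW_0$. Then $\Add(\om_1,1)$ adds a sequence $x\in K^{\om_1}$
which follows $\sigma$ everywhere and has $\Stat(x)\notin\mF$.
\end{lem}

\begin{proof}
We have $\emptyset\notin\mD$, since otherwise $\mD'=\{\emptyset\}$ would
witness $\Gamma\in\bW_0$. Let $R$ be the set of countable sequences that
follow $\sigma$ everywhere, ordered by extension. It is $\sigma$-closed and
adds a sequence $x\in K^{\om_1}$ following $\sigma$. Choose $p_0\in R$ which
decides the set $\mD'$ of those $H$ for which
$\{\alpha:\sigma(x\res\alpha)=H\}$ is stationary. From now on we force below
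$p_0$. Let $\dot C$ name a club of $\alpha$ with
$\sigma(x\res\alpha)\in\mD'$. As $\mD'\neq\emptyset$ and
$\Gamma\notin\bW_0$, there is an $X\s\bigcup\mD'$ which meets every member of
$\mD'$ and is not in $\mF$.

\medskip\noindent\emph{Claim 1.}
If $\dot E$ names a club, then in the extension there are club many $\alpha$
such that the condition $x\res\alpha$ forces $\alpha\in\dot E$.

Indeed, for each $\beta$, some initial segment of $x$ forces a particular
ordinal above $\beta$ into $\dot E$. If a limit $\alpha$ is closed under
taking these ordinals and the lengths of these segments, then $x\res\alpha$
forces that $\dot E\cap\alpha$ is unbounded in $\alpha$.

\medskip\noindent\emph{Claim 2.}
For each $t\in X$, it is forced that $x^{-1}(t)$ is stationary.

Choose $H\in\mD'$ with $t\in H$. Let a condition $p$ and a name $\dot E$ for a
club be given. By Claim 1 and the definition of $\mD'$, there is an extension
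$p'$ of $p$, of some length $\alpha$, which forces $\alpha\in\dot E$ and has
$\sigma(p')=H$. Then $p'{}^\frown t$ is a condition, and it forces that
$\dot E$ meets $x^{-1}(t)$.

\medskip
By Claim 2 and Fact~\ref{fact}(2), the iteration $R*\Club(x^{-1}(X))$ forces
$\Stat(x)=X$. It remains to identify this forcing. Let $Q$ be the set of
pairs $(p,c)$ such that, for some $\delta<\om_1$:
\begin{itemize}
\item $p\in R$ has length $\delta+1$, and $p\res\delta$ extends $p_0$ and
forces $\delta\in\dot C$;
\item $c$ is a closed subset of $p^{-1}(X)$ with maximum $\delta$.
\end{itemize}
The iteration orders $Q$ by end-extension in both coordinates.

\emph{$Q$ is dense.} Given a condition of the iteration, extend its first
coordinate to decide the second, say as $c$. By Claim 1, there are
unboundedly many $\delta>\sup c$ for which a further extension $p'$ of length
$\delta$ forces $\delta\in\dot C$. For such $p'$ we have
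$\sigma(p')\in\mD'$, so there is a $t\in\sigma(p')\cap X$. Then
$(p'{}^\frown t,\,c\cup\{\delta\})\in Q$.

\emph{$Q$ is $\sigma$-closed.} Given a strictly descending sequence
$(p_m,c_m)$, let $p=\bigcup_mp_m$, and let $\delta$ be its length. Since
$\dot C$ is closed, $p$ forces $\delta\in\dot C$. Again choose
$t\in\sigma(p)\cap X$. Then $(p^\frown t,\,\bigcup_mc_m\cup\{\delta\})$ is a
lower bound in $Q$.

By CH, $|Q|=\aleph_1$. In the density argument, different choices of $\delta$
give incompatible conditions, so each condition has $\aleph_1$ pairwise
incompatible extensions. Compatible elements of $Q$ are comparable. If
$(p',c')$ properly extends $(p,c)$, then a choice of $\delta>\max c'$ gives an
extension of $(p,c)$ incompatible with $(p',c')$. So $Q$ is separative.
By Fact~\ref{fact}(3), it is equivalent to $\Add(\om_1,1)$.
\end{proof}

\begin{thm}\label{th:cohen}
Assume CH. Then $\Add(\om_1,\om_2)$ forces $\bW=\bW_0$.
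\end{thm}

\begin{proof}
In the extension, let $\sigma$ be a strategy in a game $\Gamma\notin\bW_0$.
The set $K^{<\om_1}$ is unchanged and has size $\aleph_1$. By the chain
condition, $\sigma$ lies in a model $M$ generated by $\aleph_1$ of the
coordinates, and $M$ satisfies CH. Let $g$ be the generic on one further
coordinate. By Lemma~\ref{lem:kill} in $M$, the model $M[g]$ contains an $x$
which follows $\sigma$ and has $\Stat(x)\notin\mF$. The remaining forcing is
$\sigma$-closed over $M[g]$, so it does not change $\Stat(x)$. Thus $\sigma$
is not winning. The other inclusion is Lemma~\ref{lem:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tri}]
Run $\Alg$ with the decidable oracle $\bW_0$ on $(\vp,c,\PI)$ and on
$(\vp,c,\PII)$. If a run accepts, answer with that player. Otherwise answer
\emph{independent}. These are finite computations, so ZFC proves their
results, and the results are the same in $L$ and in all forcing extensions.

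If the run for $P$ accepts, then by Lemma~\ref{lem:simple} and
Theorem~\ref{th:red}(1), ZFC proves that $P$ wins at every ordinal with code
$c$. If it rejects, then by Theorems~\ref{th:cohen} and~\ref{th:red}(2), $P$
wins at no ordinal with code $c$ in the extension of a model of CH by
$\Add(\om_1,\om_2)$. So if both runs reject, the games are undetermined
there, while they are determined in $L$ by Theorem~\ref{th:main}. Moreover,
if ZFC is consistent, it proves that $P$ wins exactly when the run for $P$
accepts.
\end{proof}

For a countable code the oracle is not consulted. The runs are then the same
as with oracle $\bW_1$, so one of them accepts. This recovers
Theorem~\ref{th:R}.

\section{Conclusion and Open Problems}\label{sec:concl}

Below $\om_2$, the Church problem depends on set theory only through the set
$\bW$ of stationary games that have a winning strategy. We computed this set
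in two situations. Under $\CS$ it is $\bW_1$, and all games are determined.
In the Cohen extension it is $\bW_0$, and only the wins provable in ZFC
remain.

Corollary~\ref{cor:nec} shows that $\CS$ is needed for our list of winners.
It leaves open whether determinacy alone requires $\CS$. Is it consistent
that all games of length $\om_1$ are determined, but with other winners?
More generally, which sets can $\bW$ consistently be?

At $\om_2$ the underlying monadic theory itself depends on set theory.
Gurevich, Magidor and Shelah \cite{GMS83} showed, assuming the consistency of
a weakly compact cardinal, that it can be undecidable. This does not rule out
determinacy. Is it consistent that $\mG^{\om_2}_\vp$ is determined for every
$\vp$, and is this true in $L$?

\begin{thebibliography}{99}

\bibitem{BHK76} J.~E. Baumgartner, L.~A. Harrington and E.~M. Kleinberg.
Adding a closed unbounded set. \emph{J. Symbolic Logic} 41 (1976), 481--482.

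\bibitem{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential
conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138
(1969), 295--311.

\bibitem{BS73} J.~R. B\"uchi and D. Siefkes. \emph{The Monadic Second Order
Theory of All Countable Ordinals}. Lecture Notes in Mathematics 328,
Springer, 1973.

\bibitem{Ch63} A. Church. Logic, arithmetic, and automata. In \emph{Proc.
International Congress of Mathematicians 1962}, 23--35, 1963.

\bibitem{CH08} J. Cristau and F. Horn. Graph games on ordinals. In
\emph{FSTTCS 2008}, LIPIcs 2, 143--154.

\bibitem{Cu10} J. Cummings. Iterated forcing and elementary embeddings. In
\emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{GS17} M. Golshani and S. Shelah. Specializing trees and answer to a
question of Williams. arXiv:1708.02719.

\bibitem{GMS83} Y. Gurevich, M. Magidor and S. Shelah. The monadic theory of
$\om_2$. \emph{J. Symbolic Logic} 48 (1983), 387--398.

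\bibitem{Je03} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{LS08} P.~B. Larson and S. Shelah. The stationary set splitting game.
\emph{Math. Logic Quarterly} 54 (2008), 187--193.

\bibitem{Mc93} R. McNaughton. Infinite games played on finite graphs.
\emph{Ann. Pure Appl. Logic} 65 (1993), 149--184.

\bibitem{PP04} D. Perrin and J.-\'E. Pin. \emph{Infinite Words: Automata,
Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem{R09} A. Rabinovich. The Church problem for countable ordinals.
\emph{Logical Methods in Computer Science} 5(2:5) (2009), 1--19.

\bibitem{R09b} A. Rabinovich. Synthesis of finite-state and definable winning
strategies. In \emph{FSTTCS 2009}, LIPIcs 4, 359--370.

\bibitem{Sh75} S. Shelah. The monadic theory of order. \emph{Ann. of Math.}
102 (1975), 379--419.

\bibitem{Zi98} W. Zielonka. Infinite games on finitely coloured graphs with
applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200
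(1998), 135--183.

\end{thebibliography}

\end{document}
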